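\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{cor}{Corollary}[section]
\newtheorem{rem}{Remark}
\newtheorem{example}{Example}
\renewcommand{\Re}{\operatorname{Re}}
\newcommand{\tr}{\operatorname{tr}}

\begin{document}

\title{Continued fraction solution of Krein's inverse problem\\ for every string, with sharp error bounds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The mass distribution of a vibrating string is determined by its characteristic function. Tourigny showed how to recover it from a continued fraction, for a restricted class of strings and without an error bound. We give a continued fraction that works for every string. With $n$ terms it recovers the integrated mass in the unit square with an error of at most $1/n$, and no method based on $n$ values of the characteristic function improves this order. If the expansion point is held fixed, the worst-case error has exact order $n^{-1/2}$ for the integrated mass and $n^{-1/4}$ for the graph of the mass. For smooth strings we prove, on compact intervals, the pointwise rate $n^{-1/2}$ that Tourigny observed numerically.
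\end{abstract}

\section{Introduction}

Let $M(x)$ be the mass carried by the part $[0,x]$ of a string stretched along the positive half-line. The amplitude $u$ of a vibration of frequency $\sqrt z$ satisfies
\begin{equation}
u''+zM'u=0 .\label{string}
\end{equation}
Let $\varphi$ and $\psi$ be the solutions for which $(u(0),u'(0-))$ equals $(1,0)$ and $(0,1)$ respectively, and put $L=\sup\{x:M(x)<\infty\}$. The \emph{characteristic function} of the string is
\[
W(z)=\lim_{x\to L}\frac{\psi(x,z)}{\varphi(x,z)},\qquad z\notin[0,\infty).
\]
Krein's inverse problem asks for $M$, given $W$. In this paper we solve it by a continued fraction, with no assumption on the string, and we determine the accuracy that $n$ terms provide.

\subsection{Strings and their graphs}

Let $\mathbb M$ be the set of non-decreasing right-continuous functions $M:[0,\infty)\to[0,\infty]$, with $M(0-)=0$. Let $\mathbb W$ be the set of functions
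\[
W(z)=c+\int_{[0,\infty)}\frac{d\sigma(\lambda)}{\lambda-z},\qquad c\ge0,\quad d\sigma\ge 0,\quad \int\frac{d\sigma(\lambda)}{1+\lambda}<\infty ,
\]
together with $W\equiv\infty$. The functions $W\equiv0$ and $W\equiv\infty$, which belong to $M\equiv\infty$ and $M\equiv0$, are called \emph{degenerate}. We use two classical facts \cite{DM,KK,KW}.
\begin{itemize}
\item[(A)] The map $M\mapsto W$ is a bijection from $\mathbb M$ onto $\mathbb W$.
\item[(B)] A sequence of strings converges to $M$ at every point of continuity if and only if their characteristic functions converge to $W$ locally uniformly off $[0,\infty)$.
\end{itemize}

The \emph{graph} of $M$ is the monotone curve $\{(x,y):M(x-)\le y\le M(x)\}$ that runs from the origin to infinity. Along it, with $p=-u'$, Equation (\ref{string}) reads
\begin{equation}
du=-p\,dx,\qquad dp=zu\,dy .\label{system}
\end{equation}
The part of the graph beyond a point $P$, moved to the origin, is again the graph of a string. Its characteristic function $W(P,z)$ is the value of $u/p$ at $P$ for the \emph{decaying solution} $W\varphi-\psi$.

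We call a string \emph{finite} if its graph consists of finitely many horizontal segments (gaps) and vertical segments (masses), ending with a gap, followed by a vertical ray. Every string is a limit of finite strings with as many segments as we please.

\subsection{The continued fractions of Stieltjes and Tourigny}

Stieltjes' continued fraction \cite{St} expands $W$ at $z=\infty$. It exists when $\sigma$ has moments of all orders, and it recovers $M$ when the moment problem is determinate; such strings are discrete. See \cite{BSS,EK} for applications and extensions.

Tourigny \cite{To} expands at $z=0$ instead:
\begin{equation}
W(z)=\frac{s_0}{-z}+\cfrac{1}{s_1+\cfrac{1}{\dfrac{s_2}{-z}+\cdots}} .\label{tourigny}
\end{equation}
He shows that this expansion exists exactly for a class $\mathbb M^-$. A string belongs to it when $L<\infty$ and $M(x)(L-x)^{1+\varepsilon}\to0$ as $x\to L$ for every $\varepsilon>0$, or when the inverse function of $M$ has this property. The uniform string $M(x)=x$, for instance, is excluded. He gives an algorithm for the discrete string $M[s_0,\dots,s_n]$ of the truncated fraction. If $\sum s_j=\infty$, these strings converge to $M$ by (B). No rate is proved, but his computations suggest a pointwise error $O(n^{-1/2})$.

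\subsection{Other reconstruction and stability results}

Borcea, Druskin and Knizhnerman \cite{BDK} prove the convergence of discrete strings for smooth impedances on a finite interval. Algorithms for several classes of canonical systems are surveyed in \cite{MPZ}. Quantitative stability is known for Sturm--Liouville operators with an a priori bound on the potential \cite{MM}, and for Dirac operators with square-integrable potentials \cite{BG}; the latter work uses Schur's algorithm, as we do. For arbitrary strings, the only stability result known to us is the qualitative statement (B).

\subsection{Main results and outline of the paper}

We compare strings inside a box $[0,X]\times[0,Y]$ by means of
\[
\Phi_M(x)=\int_0^x\min\{M(\xi),Y\}\,d\xi,\qquad
\Delta_{X,Y}(M,N)=\max_{0\le x\le X}|\Phi_M(x)-\Phi_N(x)| .
\]
The string $M(Xx)/Y$ has the characteristic function $W(z/XY)/X$, so it is enough to study $\Delta=\Delta_{1,1}$. The L\'evy distance $\Lambda(M,N)$ of the two graphs is the infimum of those $h>0$ for which
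\[
\min\{N(x),1\}\le M(x+h)+h\quad\text{and}\quad\min\{M(x),1\}\le N(x+h)+h
\]
whenever $0\le x\le1-h$. Comparing the increments of $\Phi_M$ and $\Phi_N$ over $[x,x+h]$ gives
\begin{equation}
\Lambda\le\sqrt{2\Delta}.\label{levy}
\end{equation}

Fix $\beta>0$. In \S\ref{s:fraction} we expand every $W\in\mathbb W$ at $z=-\beta$:
\begin{equation}
W(z)=a_0+\cfrac{1+z/\beta}{-b_0z+\cfrac{1}{a_1+\cfrac{1+z/\beta}{-b_1z+\cdots}}},\qquad a_k>0,\quad b_k=\frac1{\beta a_k}.\label{fraction}
\end{equation}
Let $M_n$ be the string of the fraction that stops at $a_{n-1}$. Theorem \ref{t:main} states that, for \emph{every} string,
\[
\Delta_{X,Y}(M,M_n)\le n/\beta\qquad\text{whenever } XY\le n^2/\beta .
\]
With $\beta=n^2$ this gives $\Delta(M,M_n)\le1/n$. In \S\ref{s:algorithm} we compute $M_n$ from the coefficients in $O(n^2)$ operations, none of them a subtraction.

In \S\ref{s:stability} we prove a uniform modulus of continuity for the inverse problem (Theorem \ref{t:stable}). It yields $\Delta(M,M_n)\le Cn^{-1/2}\beta^{-1/4}$ for $\beta\le n^2$, and also an error bound for Tourigny's own algorithm (Theorem \ref{t:rates}). In \S\ref{s:lower} we show that the rates for the expansion (\ref{fraction}) are sharp, as are the rates for $\Lambda$ that follow from (\ref{levy}) (Theorem \ref{t:lower}). In particular, for fixed $\beta$, the worst-case error in the graph has order $n^{-1/4}$.

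For smooth strings this improves to $n^{-1/2}$, as we show in \S\ref{s:smooth} (Theorem \ref{t:smooth}). The same holds for Tourigny's algorithm when the spectrum has a gap above $0$. Some remaining questions are listed in \S\ref{s:end}.

\section{A continued fraction for every string}\label{s:fraction}

For $\eta=\Re\zeta>0$, set
\[
Z(\zeta)=\zeta W(-\zeta^2),\qquad f_M=\frac{Z-1}{Z+1},\qquad q=\frac{\sqrt\beta-\zeta}{\sqrt\beta+\zeta}.
\]
By the Herglotz representation, as $M$ runs through $\mathbb M$, the function $f_M$ runs through all functions analytic in the right half-plane, bounded by $1$, and real on the real axis.

Put $W_0=W$. As long as $W_k$ is non-degenerate, define
\begin{equation}
a_k=W_k(-\beta),\qquad b_k=\frac1{\beta a_k},\qquad W_{k+1}=\frac{W_k-a_k}{1+b_kzW_k}.\label{step}
\end{equation}
Solving for $W_k$ and iterating gives (\ref{fraction}). With $\alpha_k=\sqrt\beta\,a_k$ and $Z_k=\zeta W_k$, a short calculation turns (\ref{step}) into
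\begin{equation}
\frac{Z_k-\alpha_k}{Z_k+\alpha_k}=q\,\frac{Z_{k+1}-\alpha_k}{Z_{k+1}+\alpha_k}.\label{schur}
\end{equation}
Schwarz's lemma then shows that $W_{k+1}\in\mathbb W$. This is Schur's algorithm \cite{Sc} in the form due to Richards \cite{Ri}; see \cite{De} for its history as a continued fraction.

We call the first $n$ Taylor coefficients of $W$ at $-\beta$ the \emph{$n$-jet} of the string. By (\ref{schur}), the $n$-jet and $(a_0,\dots,a_{n-1})$ determine each other. The string $M_n$, obtained by setting $W_n=0$, therefore has the same $n$-jet as $M$. If some $W_k$ with $k<n$ is degenerate, then $W$ is rational and determined by its $n$-jet, and we put $M_n=M$.

Our first lemma describes the step (\ref{step}) on the graph. It is a Darboux transformation, and for finite strings it amounts to the Kuroda identities of network theory. Darboux transformations of functions of this kind are also the subject of the recent preprint \cite{RD}. The inequality of Lemma \ref{l:area} is, as far as we know, new.

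\begin{lemma}\label{l:darboux}
Let $M$ be finite. For $P=(x,y)$ on its graph, before the final ray, let $\omega=W(P,-\beta)$. As $P$ varies, the point
\[
(\tilde x,\tilde y)=\Big(x+\omega,\;y+\frac1{\beta\omega}\Big)
\]
describes the graph of the string of $W_1$, translated by $(a_0,b_0)$. That string has one segment fewer than $M$.
\end{lemma}

\begin{proof}
By (\ref{system}), $d\omega=-dx+\beta\omega^2dy$. Hence
\begin{equation}
d\tilde x=\beta\omega^2\,dy,\qquad d\tilde y=\frac{dx}{\beta\omega^2}.\label{swap}
\end{equation}
So gaps become masses and masses become gaps. On the last gap $\omega=L-x$, and its image is a vertical ray.

Let $(u,p)$ be the decaying solution at $z\ne-\beta$, and put $\tilde u=u-\omega p$ and $\tilde p=p+zu/(\beta\omega)$. Differentiation gives $d\tilde u=-\tilde p\,d\tilde x$ and $d\tilde p=z\tilde u\,d\tilde y$. On the last gap $u/p=L-x$, so $\tilde u$ vanishes on the new ray. The characteristic function of the new curve is therefore the initial value of $\tilde u/\tilde p$, which is $W_1$.
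\end{proof}

Let $\mathcal SM$ be the finite string whose graph goes from $(0,0)$ to $(a_0,0)$, then to $(a_0,b_0)$, and then follows $(\tilde x,\tilde y)$.

\begin{lemma}\label{l:area}
For every finite string $M$ and every $Y$,
\[
\Phi_M-1/\beta\le\Phi_{\mathcal SM}\le\Phi_M .
\]
\end{lemma}

\begin{proof}
Let $I(x)=\int_0^xM$ and $\tilde I(x)=\int_0^x\mathcal SM$. By (\ref{swap}),
\[
d\big(I(x)+y\omega\big)=y\,d\tilde x+\omega\,dy=\tilde y\,d\tilde x .
\]
Both $I(x)+y\omega$ and $\tilde I(\tilde x)$ vanish when $P$ is the origin, so they are equal. Since $M$ and $\mathcal SM$ are non-decreasing,
\[
I(\tilde x)\ge I(x)+y\omega=\tilde I(\tilde x),\qquad
\tilde I(x)\ge\tilde I(\tilde x)-\tilde y\omega=I(x)-1/\beta .
\]
Here $x$ covers $[0,L)$ and $\tilde x$ covers $[a_0,L]$. Moreover $\tilde I=0$ on $[0,a_0]$, and both integrals are infinite beyond $L$. Thus $I-1/\beta\le\tilde I\le I$ everywhere. The lemma follows because $\Phi_M(x)=\min_{0\le\xi\le x}\{I(\xi)+Y(x-\xi)\}$.
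\end{proof}

\begin{lemma}\label{l:stair}
There is a staircase $\Sigma_n$ from the origin to
\[
(X_n,Y_n)=\Big(\sum_{k<n}a_k,\ \sum_{k<n}b_k\Big),
\]
depending only on $\beta$ and $a_0,\dots,a_{n-1}$, with the following properties.
\begin{itemize}
\item[(i)] If $M$ is finite and has these coefficients, the graph of $\mathcal S^nM$ is $\Sigma_n$ followed by a translate of the graph of the string of $W_n$.
\item[(ii)] If each $\log a_k$ changes by at most $\delta$, the logarithm of the length of each segment of $\Sigma_n$ changes by at most $3^n\delta$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $\Sigma_0$ be the origin, suppose that (i) holds for $k$, and apply Lemma \ref{l:darboux} to $\mathcal S^kM$. The part beyond $\Sigma_k$ is mapped to the graph of the string of $W_{k+1}$, translated by $(X_{k+1},Y_{k+1})$.

At the end of $\Sigma_k$ we have $\omega=a_k$. Going backwards, a gap of length $l$ adds $l$ to $\omega$, and a mass $m$ adds $\beta m$ to $1/\omega$. If $\omega$ and $\omega'$ are the values at the two ends of such a segment, its image has length
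\begin{equation}
l/(\beta\omega\omega')\qquad\text{or}\qquad\beta m\omega\omega' .\label{lengths}
\end{equation}
These images, preceded by the two initial segments of $\mathcal S^{k+1}M$, form $\Sigma_{k+1}$. This proves (i). Sums and reciprocals of positive numbers do not increase the largest logarithmic error, and (\ref{lengths}) at most triples it. This proves (ii).
\end{proof}

\begin{theorem}\label{t:main}
Let $M,N\in\mathbb M$ have the same $n$-jet at $-\beta$, and let $XY\le n^2/\beta$. Then $\Delta_{X,Y}(M,N)\le n/\beta$. In particular, if $\beta=n^2/(XY)$, then
\[
\Delta_{X,Y}(M,M_n)\le\frac{XY}{n}\qquad\text{for every }M\in\mathbb M .
\]
\end{theorem}

\begin{proof}
We may assume that $a_0,\dots,a_{n-1}$ exist, since otherwise $M=N$. By the Cauchy--Schwarz inequality, $X_nY_n\ge n^2/\beta\ge XY$. So $X_n\ge X$ or $Y_n\ge Y$. In either case, all strings whose graph begins with $\Sigma_n$ have the same function $\Phi$ on $[0,X]$. Call it $\Psi$. If $M$ is finite, Lemmas \ref{l:area} and \ref{l:stair} give
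\begin{equation}
\Psi\le\Phi_M\le\Psi+n/\beta\qquad\text{on }[0,X].\label{enclosure}
\end{equation}
For general $M$, approximate by finite strings. Their coefficients converge by (B), and hence so do their staircases and the functions $\Psi$. So (\ref{enclosure}) holds for $M$, and likewise for $N$ with the same $\Psi$.
\end{proof}

\begin{rem}
The proof of (\ref{enclosure}) uses only the continuity of the direct map $M\mapsto W$. For non-rational $W$ it therefore gives an elementary proof of the uniqueness in (A), which is usually derived from de Branges' ordering theorem \cite{DM}.
\end{rem}

\begin{rem}
One may use a different point $-\beta_k$ at each step, so that only values of $W$ are needed. The same proof gives the bound $\sum\beta_k^{-1}$ whenever $XY\le(\sum\beta_k^{-1/2})^2$.
\end{rem}

\section{The inversion algorithm}\label{s:algorithm}

Write $M\langle a_k,\dots,a_{n-1}\rangle$ for the string of the terminating fraction with these coefficients. Then $M\langle a_{n-1}\rangle$ is a single gap of length $a_{n-1}$, and $M_n=M\langle a_0,\dots,a_{n-1}\rangle$.

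\begin{proposition}
The segments of $M\langle a_k,\dots,a_{n-1}\rangle$ are obtained as follows. Set $\omega=a_k$ and read the segments of $M\langle a_{k+1},\dots,a_{n-1}\rangle$ in order.
\begin{itemize}
\item For a gap $l$, put $\omega'=\omega+l$ and write a mass $l/(\beta\omega\omega')$.
\item For a mass $m$, put $\omega'=\omega/(1+\beta m\omega)$ and write a gap $\beta m\omega\omega'$.
\end{itemize}
After each segment, replace $\omega$ by $\omega'$. At the end, write a gap $\omega$.
\end{proposition}

\begin{proof}
Along the string so constructed, $\omega$ drops by the length of each gap, and $1/\omega$ drops by $\beta$ times each mass. Also $\omega$ vanishes at the end of the last gap. So $\omega=W(P,-\beta)$ for this string, and its first coefficient is $a_k$. By (\ref{lengths}), the map of Lemma \ref{l:darboux} returns the segments that were read.
\end{proof}

\section{Stability and rates of convergence}\label{s:stability}

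We say that two strings are \emph{$(K,T)$-close} if
\[
|f_M(\zeta)-f_N(\zeta)|\le2e^{-K\eta}\qquad\text{for }|\zeta|\le T,\ \eta=\Re\zeta>0 .
\]
This is the hypothesis of the local Borg--Marchenko theorem \cite{Be,Si}, restricted to a bounded set of frequencies. In this section and the next, $C$ and $c$ denote positive absolute constants.

\begin{theorem}\label{t:stable}
If $M,N\in\mathbb M$ are $(33,T)$-close, then $\Delta(M,N)\le C/T$. In particular, if $|f_M-f_N|\le2\varepsilon$ with $0<\varepsilon<1$, then $\Delta(M,N)\le C/\log(1/\varepsilon)$.
\end{theorem}

\begin{proof}
Since $\Delta\le1$, we may assume that $n=\lfloor T/3\rfloor$ is large. Take $\beta=n^2$, and mark the quantities belonging to $N$ with a hat. Put $\alpha_{-1}=1$ and
\[
g_k=\frac{Z_k-\alpha_{k-1}}{Z_k+\alpha_{k-1}},\qquad
\gamma_k=g_k(n)=\frac{\alpha_k-\alpha_{k-1}}{\alpha_k+\alpha_{k-1}},\qquad
\varepsilon_k=\max_{|q|\le1/2}|g_k-\hat g_k| .
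\]
The disc $|q|\le1/2$ has the diameter $[n/3,3n]$, so $\varepsilon_0\le2e^{-11n}$. By approximation, we may assume that both strings are finite with more than $2n+1$ segments, and that $\varepsilon_0\le3e^{-11n}$.

Let $A_k=\alpha_k+1/\alpha_k\ge2$ for $k\ge0$, and $A_{-1}=1$. Let $m$ be the least index with $A_0+\dots+A_m>4n$; then $m\le2n$. Equation (\ref{schur}) says that $qg_{k+1}=(g_k-\gamma_k)/(1-\gamma_kg_k)$. Hence
\[
q(g_{k+1}-\hat g_{k+1})(1-\gamma_kg_k)=(g_k-\hat g_k)-(\gamma_k-\hat\gamma_k)+q\hat g_{k+1}(\gamma_kg_k-\hat\gamma_k\hat g_k).
\]
On $|q|=1/2$ the right-hand side is at most $3\varepsilon_k$ in modulus. Therefore
\[
\varepsilon_{k+1}\le\frac{6\varepsilon_k}{1-|\gamma_k|}\le6A_kA_{k-1}\varepsilon_k .
\]
Since $6A^2\le e^{2A}$ for $A\ge2$, we get $|\gamma_k-\hat\gamma_k|\le e^{8n}\varepsilon_0\le3e^{-3n}$ for $k\le m$.

Now $\alpha_k/\alpha_{k-1}=(1+\gamma_k)/(1-\gamma_k)$. As long as the $\alpha_k$ lie in $[1/(4n),4n]$, we have $1-|\gamma_k|\ge1/(16n^2)$, and so
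\begin{equation}
|\log(\hat a_k/a_k)|\le\delta:=Cn^3e^{-3n}.\label{coeff}
\end{equation}
This covers every $k<m$. Note that $\delta'=3^{2n+1}\delta$ is exponentially small.

We need two elementary observations. First, suppose that two staircases have corresponding segments within a factor $e^{\delta'}$ of each other, and are continued by parallel rays. The resulting strings satisfy $M^{(1)}(x)\le e^{\delta'}M^{(2)}(e^{\delta'}x)$ and conversely, so their distance $\Delta$ is at most $e^{\delta'}-1$.

Second, every point $(x,y)$ of the graph of a string satisfies
\begin{equation}
\beta y(a_0-x)\le1,\qquad\beta x(b_0-y)\le1 .\label{kac}
\end{equation}
Indeed, the decaying solution at $z=-\beta$ starts from $(u,p)=(a_0,1)$, and both components are non-negative and non-increasing. Thus $a_0-x\le u\le1/(\beta y)$ and $1-\beta a_0y\le p\le a_0/x$.

There are now three cases.

If $1/(4n)\le\alpha_m\le4n$, then (\ref{coeff}) holds for $k=m$ too. Since $X_{m+1}+Y_{m+1}>4$, both $\Sigma_{m+1}$ and $\hat\Sigma_{m+1}$ leave the unit square. By Lemma \ref{l:stair}, $\Delta(\mathcal S^{m+1}M,\mathcal S^{m+1}N)\le e^{\delta'}-1$.

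If $\alpha_m>4n$, the bound on $\gamma_m-\hat\gamma_m$ gives $\hat\alpha_m\ge4ne^{-\delta}$, so $a_m,\hat a_m\ge2$. By (\ref{kac}), the strings of $W_m$ and $\hat W_m$ have mass at most $n^{-2}$ on $[0,1]$. Replacing them by horizontal rays gives $\Delta(\mathcal S^mM,\mathcal S^mN)\le e^{\delta'}-1+2n^{-2}$.

If $\alpha_m<1/(4n)$, then $b_m,\hat b_m\ge2$, and vertical rays give the same bound.

In each case Lemma \ref{l:area} yields $\Delta(M,N)\le(2n+3)/n^2+e^{\delta'}-1\le C/T$. For the last assertion, take $T=\log(1/\varepsilon)/33$.
\end{proof}

The estimate (\ref{HP}) below is a truncation bound of the type found by Henrici and Pfluger \cite{HP}.

\begin{lemma}\label{l:close}
Let $K\ge1$.
\begin{itemize}
\item[(i)] If $M$ and $N$ have the same $n$-jet at $-\beta$ and $\sqrt\beta\le n/(2K)$, they are $(K,R/\sqrt{2K})$-close, where $R=n^{1/2}\beta^{1/4}$.
\item[(ii)] If $M\in\mathbb M^-$ and $N=M[s_0,\dots,s_n]$, then
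\begin{equation}
|f_M-f_N|\le2\prod_{j<n}\big(1+\sqrt{s_js_{j+1}}\,\Re(1/\zeta)\big)^{-1}.\label{HP}
\end{equation}
They are $(K,R/(2K))$-close for every $R>0$ such that
\begin{equation}
\sum_{j<n}\min\{\sqrt{s_js_{j+1}},R\}\ge R^2 .\label{Rcond}
\end{equation}
\end{itemize}
\end{lemma}

\begin{proof}
(i) Schwarz's lemma gives $|f_M-f_N|\le2|q|^n\le2\exp(-2R^2\eta/|\zeta+\sqrt\beta|^2)$. With $T=R/\sqrt{2K}$ we have $\sqrt\beta\le T$, so $|\zeta+\sqrt\beta|\le2T$ for $|\zeta|\le T$.

(ii) Fix $\zeta$ and put $\xi=\Re(1/\zeta)$. The fraction (\ref{tourigny}) says that
\[
Z=u_0+s_0/\zeta,\qquad u_j=1/(u_{j+1}+s_{j+1}/\zeta).
\]
Here $\Re u_n\ge0$ for $M$ and $u_n=0$ for $N$. Let $u_n$ vary in the right half-plane, and put $r_j=\Re u_j$. The hyperbolic derivative of the M\"obius map $u_n\mapsto Z$ is $\prod_{j\le n}(1+s_j\xi/r_j)^{-1}$. Since $r_jr_{j+1}\le1$,
\[
(1+s_j\xi/r_j)(1+s_{j+1}\xi/r_{j+1})\ge(1+\xi\sqrt{s_js_{j+1}})^2 .
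\]
So this derivative is at most the product in (\ref{HP}). The image of the half-plane under $u_n\mapsto(Z-1)/(Z+1)$ is a disc inside the unit disc. Its Euclidean radius is at most the hyperbolic derivative at the preimage of its centre. This proves (\ref{HP}).

Let $T=R/(2K)$ and $|\zeta|\le T$. Then $\xi\ge\eta/T^2$, so
\[
\log(1+\xi\sqrt{s_js_{j+1}})\ge\frac{\eta}{2T^2}\min\{\sqrt{s_js_{j+1}},T\}.
\]
By (\ref{Rcond}), these minima sum to at least $TR$, and the claim follows.
\end{proof}

\begin{theorem}\label{t:rates}
\begin{itemize}
\item[(i)] If $M,N\in\mathbb M$ have the same $n$-jet at $-\beta$, and $\beta\le n^2$, then
\[
\Delta(M,N)\le Cn^{-1/2}\beta^{-1/4},\qquad\Lambda(M,N)\le Cn^{-1/4}\beta^{-1/8}.
\]
In particular this holds for $N=M_n$.
\item[(ii)] If $M\in\mathbb M^-$ and $R$ satisfies (\ref{Rcond}), then $\Delta(M,M[s_0,\dots,s_n])\le C/R$.
\end{itemize}
\end{theorem}

\begin{proof}
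Combine Theorem \ref{t:stable}, Lemma \ref{l:close} with $K=33$, and (\ref{levy}). In the remaining range $n/66<\sqrt\beta\le n$ of (i), use Theorem \ref{t:main}.
\end{proof}

\begin{rem}\label{r:gap}
Suppose that $\sigma$ has no mass in an interval $(0,\lambda_0)$, as in the diffusion examples of \cite{To}. Then $s_js_{j+1}\ge\lambda_0$ for $j\ge1$, and (\ref{Rcond}) holds with $R$ of order $\sqrt n$. Indeed, $\widehat W=W+s_0/z$ satisfies $1/(s_1s_2)=\widehat W'(0)/\widehat W(0)\le1/\lambda_0$. As $\widehat W$ is positive on $(-\infty,\lambda_0)$, the next remainder $1/(-z\widehat W)$ has the same gap, and the argument repeats.
\end{rem}

\section{Lower bounds}\label{s:lower}

Let $V$ be the string with $V(x)=x$ for $x<1$ and $L=1$. Its function $Z$ is $\tanh\zeta$, and Lambert's continued fraction gives $s_0=0$ and $s_j=2j-1$ in (\ref{tourigny}). Let $V_m=M[0,1,3,\dots,2m-1]$.

We shall use the following facts about a finite string. Its tying constant is $L=W(0)$, the zeros of $\varphi(L,\cdot)$ are the poles $\lambda_k$ of $W$, and comparing the coefficients of $z$ gives
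\begin{equation}
-\partial_z\varphi(L,0)=\int_0^LM=\sum_k1/\lambda_k .\label{trace}
\end{equation}

\begin{lemma}\label{l:lambert}
For odd $m$, we have $\Delta(V,V_m)\ge1/(4m)$ and $\Lambda(V,V_m)\ge1/(4\sqrt m)$.
\end{lemma}

\begin{proof}
Let $W$, $\sigma$, $\varphi$ and $\psi$ refer to $V_m$, the last two being evaluated at $L=1$. Put $\nu=2m-1$. Lambert's convergents are classical \cite{Wa}: $\varphi+\zeta\psi$ is the Bessel polynomial
\[
\theta(\zeta)=\sum_{k=0}^m\frac{(2m-k)!\,m!}{(2m)!\,k!\,(m-k)!}(2\zeta)^k=1+\zeta+\frac{m-1}{\nu}\zeta^2+\cdots .
\]
By (\ref{trace}), $\int_0^1V_m=(m-1)/\nu=1/2-1/(2\nu)$. This gives the first bound.

The polynomial $|\theta(i\sqrt\lambda)|^2=1+\lambda/\nu+\cdots$ has positive coefficients \cite[\S10.49(iv)]{DLMF}. At a pole $\lambda$ of $W$ we have $\varphi=0$, so $\lambda\psi^2\ge1+\lambda/\nu$. The Wronskian gives $\varphi'(1-)=-1/\psi$, so the eigenfunction has integral $1/(\lambda\psi)$ with respect to $dV_m$. Parseval's identity for the constant function $1$ yields
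\[
V_m(1-)=\int\frac{d\sigma}{\lambda^2\psi^2}\le\int\frac{d\sigma}{\lambda(1+\lambda/\nu)}=1-W(-\nu).
\]
Convergents of odd order exceed the value of the fraction on the negative axis. Hence $W(-\nu)\ge\nu^{-1/2}\tanh\sqrt\nu\ge1/(2\sqrt m)$. Letting $x\uparrow1-h$ in the definition of $\Lambda$ gives the second bound.
\end{proof}

\begin{theorem}\label{t:lower}
\begin{itemize}
\item[(i)] Choose any points of the negative axis, with multiplicities that sum to $n$. There is a string $N$ whose characteristic function agrees with that of $V$ at these points, to these orders, and
\[
\Delta(V,N)\ge\frac1{\pi^2(n+2)} .
\]
\item[(ii)] If $1/n\le\beta\le n^2$, there are strings $M$ and $N$ with the same $n$-jet at $-\beta$ and
\[
\Delta(M,N)\ge cn^{-1/2}\beta^{-1/4},\qquad\Lambda(M,N)\ge cn^{-1/4}\beta^{-1/8}.
\]
\end{itemize}
\end{theorem}

No method can distinguish two strings with the same data. So (i) bounds the error of every method that uses $n$ such data, even when the points are chosen adaptively.

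\begin{proof}
(i) Let $\mathcal H=\{v\in H^1(0,1):v(1)=0\}$. The decaying solution $w_z\in\mathcal H$ of $V$ is characterised by
\[
\int_0^1(w_z'v'-zw_zv)\,dx=v(0)\qquad\text{for all }v\in\mathcal H,
\]
and $W(z)=w_z(0)$. Let $\mathcal H_0$ be spanned by $w_0$ and the $n$ relevant Taylor coefficients of $z\mapsto w_z$. Let $\tilde w_z$ be the Galerkin solution in $\mathcal H_0$.

The Galerkin projection is analytic in $z$ and fixes $\mathcal H_0$. So $\tilde W(z)=\tilde w_z(0)$ interpolates $W$ as required, and $\tilde W(0)=1$. Moreover $\tilde W=\sum e_k(0)^2/(\mu_k-z)$, where $(\mu_k,e_k)$ are the normalised Ritz pairs, at most $n+1$ in number. Thus $\tilde W$ belongs to a finite string $N$ with $L=1$. By the min--max principle, $\mu_k\ge\pi^2(k-\frac12)^2$. Equation (\ref{trace}) gives
\[
\int_0^1V-\int_0^1N\ge\sum_{k>n+1}\frac1{\pi^2(k-\frac12)^2}\ge\frac1{\pi^2(n+2)} .
\]

(ii) Put $R=n^{1/2}\beta^{1/4}$, so that $\sqrt\beta\le R$ and $n\le R^4$. Let $\kappa\ge16$ be a constant to be chosen, and take $m$ odd with $\kappa R\le m-1\le\kappa R+2$.

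Consider the circle $|q|=r$ whose rightmost point is $\zeta=2R$. We have $r^{-n}\le e^{2R}$, and $\Re(1/\zeta)\ge1/(2R)$ on the circle. By (\ref{HP}), $|f_V-f_{V_m}|\le2(2R)^{m-1}/(m-1)!$ there. Let $p$ be the Taylor polynomial of $f_V-f_{V_m}$ in the variable $q$, of degree less than $n$. Cauchy's estimates and $2R^4\le e^{2R}$ give
\[
\max_{|q|\le1}|p|\le2ne^{2R}\frac{(2R)^{m-1}}{(m-1)!}\le e^{4R}\Big(\frac{2e}\kappa\Big)^{m-1}\le\varepsilon:=\Big(\frac{15}\kappa\Big)^{m-1}.
\]
Define two strings by
\[
f_M=\frac{f_V}{1+\varepsilon},\qquad f_N=\frac{f_{V_m}+p}{1+\varepsilon}.
\]
These functions are bounded by $1$, are real on the real axis, and differ by $O(q^n)$. So $M$ and $N$ have the same $n$-jet.

Since $|f_M-f_V|$ and $|f_N-f_{V_m}|$ are at most $2\varepsilon$, Theorem \ref{t:stable} bounds $\Delta(M,V)$ and $\Delta(N,V_m)$ by $C/(m\log(\kappa/15))$. Take $\kappa$ to be a large absolute constant. Then (\ref{levy}), Lemma \ref{l:lambert} and the triangle inequality give $\Delta(M,N)\ge1/(8m)$ and $\Lambda(M,N)\ge1/(8\sqrt m)$. Finally, $m\le3\kappa R$.
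\end{proof}

\section{Smooth strings}\label{s:smooth}

For a Lipschitz string, Theorem \ref{t:stable} and (\ref{levy}) give a pointwise error $O(T^{-1/2})$. We now improve this to $O(1/T)$ where the string is smooth. The idea comes from the theory of reflectionless operators (see \cite{HMR}): when little is reflected, the Green matrix continues analytically across the spectrum, up to a small correction.

\begin{theorem}\label{t:smooth}
Let $M(0)=0$, and let $M$ be of class $C^3$ with $M'>0$ on $[0,X_1]$. Let $X<X_1$ and $K=33(X_1+M(X_1)+1)$. There are constants $C$ and $T_0$ such that every string $N$ that is $(K,T)$-close to $M$, with $T\ge T_0$, satisfies
\[
\sup_{0\le x\le X}|M(x)-N(x)|\le C/T .
\]
\end{theorem}

\begin{proof}
Throughout, $T$ is large and $\zeta=\eta+is$. Constants may depend on $M$, $X$ and $X_1$, but not on $N$, $T$ or $x$. We shall use the following consequence of the maximum principle, applied to $(1+\zeta^2/r^2)F$:
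\begin{itemize}
\item[($*$)] if $F$ is analytic for $|\zeta|\le r$ and $|F|\le r/|\eta|$ on $|\zeta|=r$, then $|F|\le3$ for $|\zeta|\le r/2$.
\end{itemize}

\emph{Step 1: a reference string.} Theorem \ref{t:stable}, rescaled to the square of side $K/33$, and (\ref{levy}) show that $\sup_{[0,X]}|M-N|\to0$ as $T\to\infty$, uniformly in $N$. A scaling $(x,y)\mapsto(\lambda x,y/\lambda)$ multiplies $Z$ by $\lambda$. So we may assume that $M'(0)=1$, at the cost of a constant factor in the definition of closeness. Put
\[
\varrho=\sqrt{M'},\qquad\tau(x)=\int_0^x\varrho,\qquad\tau_1=\tau(X_1)\le K/2,\qquad6\delta=\tau_1-\tau(X).
\]

With $v=-p/\zeta$, the system (\ref{system}) becomes $du=\zeta v\,dx$, $dv=\zeta u\,dy$. Consequently $\Re(u\bar v)$ is non-decreasing along the graph when $\eta\ge0$. Let $\mathcal T(\zeta)$ be the transfer matrix from the origin to $(x,y)$, and let $J=\operatorname{diag}(1,-1)$. Then
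\begin{equation}
\mathcal T(-\zeta)=J\mathcal T(\zeta)J,\qquad\|\mathcal T\|\le e^{(x+y)|\zeta|},\qquad
\mathcal T=I+\zeta\begin{pmatrix}0&x\\y&0\end{pmatrix}+O(\zeta^2).\label{transfer}
\end{equation}
Put $g=\mathcal T(1,1)^\top$ and $k=\mathcal T(1,-1)^\top=Jg(-\zeta)$. The decaying solution is a multiple of $k+fg$, where $f$ is the function $f_M$ of the string in question.

Let $M^0$ agree with $M$ on $[0,X_1]$ and continue with the slope $M'(X_1)$. Write $f_0$, $\mathcal T^0$, $g^0$, $k^0$ for its quantities, and $e^0=k^0+f_0g^0$. The combinations $w_\pm=\varrho^{1/2}u\pm\varrho^{-1/2}v$ satisfy
\[
\frac{dw_\pm}{d\tau}=\pm\zeta w_\pm+\frac12\frac{d\log\varrho}{d\tau}\,w_\mp .
\]
The coupling coefficient has compact support and bounded variation. At the origin, $f_0=w_+/w_-$ for the solution with $(w_+,w_-)=(0,e^{-\zeta\tau})$ beyond $X_1$. Since $|w_+|^2-|w_-|^2=4\Re(u\bar v)$ is non-decreasing, $f_0$ is analytic and of modulus less than $1$ in the closed half-plane $\eta\ge0$. Volterra iteration and one integration by parts give, uniformly for $\eta\ge0$ and $x\le X_1$,
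\begin{equation}
g^0=e^{\zeta\tau}\Big[\begin{pmatrix}\varrho^{-1/2}\\ \varrho^{1/2}\end{pmatrix}+O\Big(\frac1{1+|\zeta|}\Big)\Big],\qquad
e^0=e^{-\zeta\tau}\Big[\begin{pmatrix}\varrho^{-1/2}\\-\varrho^{1/2}\end{pmatrix}+O\Big(\frac1{1+|\zeta|}\Big)\Big].\label{wkb}
\end{equation}
In particular $f_0=O(1/(1+|\zeta|))$, and so $\sup|f_0|<1$.

At $X_1$, the decaying solution $e^0+(f_M-f_0)g^0$ of $M$ has $|w_+|\le|w_-|$. By (\ref{wkb}), this forces $|f_M-f_0|\le Ce^{-2\tau_1\eta}$. Hence
\begin{equation}
|f_N-f_0|\le Ce^{-2\tau_1\eta}\qquad\text{for }|\zeta|\le T.\label{near}
\end{equation}

\emph{Step 2: the Green matrix.} Fix $x\le X$ and $y=N(x)$, so that $x+y\le B$ for a constant $B$. From now on $\mathcal T$, $g$ and $k$ refer to $N$ at this point. With $g\odot e=\frac12(ge^\top+eg^\top)$, define
\[
G_N=g\odot(k+f_Ng),\qquad G=g\odot(k+f_0g).
\]
Let $Z^-=g_1/g_2$, and let $Z^+$ be the function $Z$ of the part of $N$ beyond $(x,y)$. Both have non-negative real part. The Wronskian identity shows that $\det G_N=-1$, and that the diagonal entries of $JG_N$ are $2/(1/Z^++1/Z^-)$ and $2/(Z^++Z^-)$.

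These entries, and their sum $H=\tr JG_N$, have non-negative real part and are real on the real axis. By the Herglotz representation, $H(t)/t$ is non-increasing for $t>0$, and each of the two entries is bounded by $H(|\zeta|)|\zeta|/\eta$. Also $H(1)\le C$. Setting $\Theta=1+\max_{1\le t\le T}H(t)$, we obtain
\begin{equation}
\|G_N\|\le C\Theta|\zeta|/\eta\qquad\text{for }1\le|\zeta|\le T.\label{GN}
\end{equation}

Let $A=(g_1+g_2)/2$. Since $\Re(g_1\bar g_2)\ge1$, we have $\max\{1,|g|^2/4\}\le|A|^2\le|g|^2/2$. Thus $\log|A|$ is a non-negative harmonic function, symmetric about the real axis, and
\begin{equation}
\log|A(\zeta)|=\eta\Big(c_\infty+\frac1\pi\int_{\mathbb R}\frac{|\zeta|^2+r^2}{|\zeta^2+r^2|^2}\log|A(ir)|\,dr\Big),\qquad c_\infty\ge0 .\label{poisson}
\end{equation}
So $\mu(t)=t^{-1}\log A(t)$ is non-increasing, with values in $[0,B]$. By (\ref{wkb}) and the uniform convergence of $N$ to $M$, there is a constant $t_0\ge1$ such that $\mu(t_0)\le\tau(X)+\delta=\tau_1-5\delta$ for large $T$.

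\emph{Step 3: a mean-square bound.} We claim that, for some $T_1=c_1T$,
\begin{equation}
\int_{-t}^t|g(is)|^2\,ds\le C\Theta t\qquad\text{for }1\le t\le T_1.\label{mean}
\end{equation}
Choose $\kappa>1$ so that $\delta(2r-r^2)+2B(1+r)\le-r$ for $r\ge\kappa$. Call $t\in[t_0,T/(2\kappa)]$ \emph{good} if $\log|A(t+is)|\le(\tau_1-4\delta)t$ for $|s|\le\kappa t$.

For $\zeta=t+is$ in this range, the kernel in (\ref{poisson}) is at most
\[
\frac1{t^2+r^2}+C\Big(\frac1{t^2+r^2}-\frac1{4t^2+r^2}\Big),
\]
as one sees by scaling to $t=1$. Hence $\log|A(t+is)|\le t\,[\mu(t)+C(\mu(t)-\mu(2t))]$. Since $\mu$ is monotone and bounded, there is a constant $C'$ such that every interval $[t,C't]$ inside $[t_0,T/(2\kappa)]$ contains a good number. It therefore suffices to prove (\ref{mean}) for good $t$.

Let
\[
\chi(\zeta)=t^{-1/2}\int_{-t}^te^{\delta(\zeta-ir)^2/t}\,dr .
\]
Then $0\le\chi(is)\le C/(1+s^2/t^2)$, and $\chi(is)\ge c$ for $|s|\le t$. For $0\le\eta\le t$,
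\[
|\chi(\eta+is)|\le2\sqrt t\,\exp\big(\delta t-\delta(|s|-t)_+^2/t\big).
\]
Put $E=\tr JG$, so that $E-H=(f_0-f_N)(g_1^2-g_2^2)$. On the line $\eta=t$, (\ref{near}) gives $|\chi(E-H)|\le C\sqrt t\,e^{-7\delta t}$ for $|s|\le\kappa t$. For $|s|\ge\kappa t$, (\ref{transfer}) gives $|\chi(E-H)|\le C\sqrt t\,e^{-|s|}$. So the integrals of $\chi E$ and $\chi H$ along this line differ by $O(1)$.

Move both integrals to the imaginary axis. There $k=J\bar g$, so $\Re E\ge(1-\sup|f_0|)|g|^2$. For $H$, Poisson's inequality gives
\[
\lim_{\varepsilon\downarrow0}\int\chi(is)\Re H(\varepsilon+is)\,ds\le CtH(t).
\]
Taking real parts proves (\ref{mean}).

\emph{Step 4: continuation across the imaginary axis.} Let $h$ be the part of (\ref{poisson}) that comes from $c_\infty$ and from $|r|>T_1$. Expanding the kernel, we find a number $\tau_*\ge0$ such that
\begin{equation}
h=\tau_*\eta\,\big(1+O(|\zeta|^2/T^2)\big)\qquad\text{for }|\zeta|\le T_1/2 .\label{h}
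\end{equation}
Taking $\zeta=t_0$ shows that $\tau_*\le\tau_1-4\delta$. The difference $\log|A|-h$ is the Poisson integral of $\log|A(ir)|$ over $|r|\le T_1$. Jensen's inequality and (\ref{mean}), summed over dyadic intervals, give
\begin{equation}
1\le|A|^2e^{-2h}\le C\Theta|\zeta|/\eta\qquad\text{for }1\le|\zeta|\le T_1/2 .\label{growth}
\end{equation}
Choose $T_2=c_2T\le T_1/2$ so that $h\le(\tau_1-\delta)\eta$ for $|\zeta|\le T_2$. By (\ref{near}), (\ref{GN}) and (\ref{growth}),
\begin{equation}
\|G-G_N\|\le C\Theta e^{-2\delta\eta}|\zeta|/\eta,\qquad\|G\|\le C\Theta|\zeta|/\eta\qquad\text{for }1\le|\zeta|\le T_2 .\label{G}
\end{equation}

Extend $G$ to $\eta<0$ by $G(\zeta)=JG(-\zeta)J$. The entire function $g\odot k$ already has this symmetry. So the jump of $G$ across the imaginary axis comes only from $f_0\,g\odot g$, and it is $O(|g(is)|^2/(1+|s|))$.

Let $Q$ be the Cauchy integral of this jump over $[-iT_1,iT_1]$. Then $F=G-Q$ is analytic for $|\zeta|<T_1$, and $F(\zeta)=JF(-\zeta)J$. Thus the diagonal entries of $F$ are even and $F_{12}$ is odd. By (\ref{mean}), the jump has $L^1$ norm $O(\Theta)$ on $[-i,i]$ and on each dyadic interval. Together with (\ref{G}) and ($*$), this gives
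\begin{equation}
\|Q\|\le C\Theta\frac{\log(2|\zeta|)}{|\eta|}\quad(|\zeta|\ge1),\qquad\|F\|\le C\Theta\quad(|\zeta|\le T_2/2).\label{QF}
\end{equation}

\emph{Step 5: $\Theta$ is bounded.} Since $\tr JF$ is even, (\ref{G}) and (\ref{QF}) give
\[
H(t)=\tr JF(0)+O\Big(\Theta\frac{t^2}{T^2}+\Theta\frac{\log2t}{t}\Big)\qquad\text{for }1\le t\le T_2/2 .
\]
Let $0<\varepsilon\le c_2/2$, and choose $t_1$ so that $\log(2t)/t\le\varepsilon^2$ for $t\ge t_1$. We have $H\le Ct_1$ on $[1,t_1]$. Comparing $H(t)$ with $H(t_1)$, we get $H\le Ct_1+C\varepsilon^2\Theta$ on $[1,\varepsilon T]$. On $[\varepsilon T,T]$ we have $H\le H(\varepsilon T)/\varepsilon$. Hence $\Theta\le Ct_1/\varepsilon+C\varepsilon\Theta$, with $C$ independent of $\varepsilon$. A small fixed $\varepsilon$ gives $\Theta\le C$.

\emph{Step 6: comparison of the two strings.} Define $x_0$ by $\tau(x_0)=\tau_*$, and put $y_0=M(x_0)$. Evaluate $\varrho$, $\mathcal T^0$, $g^0$ and $e^0$ at $x_0$. The entire matrix $U=\mathcal T(\mathcal T^0)^{-1}$ sends $g^0$ to $g$, and $e^0$ to $e=k+f_0g$.

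Let $S=T^{2/3}$. On the half-circle $|\zeta|=S$, $\eta>0$, (\ref{h}) gives $h=\tau_*\eta+O(1)$. By (\ref{growth}), (\ref{G}) and the inequality $|g||e|\le C\|g\odot e\|$,
\[
|g|\le Ce^{\tau_*\eta}S/\eta,\qquad|e|\le Ce^{-\tau_*\eta}S/\eta .
\]
As $\det(g^0,e^0)=-2$, (\ref{wkb}) gives $\|U\|\le CS/\eta$. By symmetry and ($*$), $\|U\|\le C$ for $|\zeta|\le S/2$. From (\ref{transfer}),
\[
U(0)=I,\qquad U'(0)=\begin{pmatrix}0&x-x_0\\y-y_0&0\end{pmatrix}.
\]
Cauchy's estimate now gives $|x-x_0|\le C/S$.

Let $D=\operatorname{diag}(1/\varrho,-\varrho)$. For $\eta>0$ we have $G=U(g^0\odot e^0)U^\top$, and $g^0\odot e^0=D+O(1/|\zeta|)$ by (\ref{wkb}). Since $F_{12}$ is odd, (\ref{QF}) gives $F_{12}=O(|\zeta|/T)$. On $|\zeta|=S/2$, the odd entire function $(UDU^\top)_{12}$ therefore satisfies
\[
|(UDU^\top)_{12}|\le C\Big(\frac ST+\frac{\log S}{|\eta|}\Big)\le C\,\frac ST\cdot\frac S{|\eta|}.
\]
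By ($*$) and Cauchy's estimate, its derivative at $0$ is $O(1/T)$. That derivative equals $(y-y_0)/\varrho-\varrho(x-x_0)$. Hence
\[
N(x)=M(x_0)+M'(x_0)(x-x_0)+O(1/T)=M(x)+O(1/T+1/S^2),
\]
which completes the proof.
\end{proof}

Lemma \ref{l:close} and Remark \ref{r:gap} now give the following.

\begin{cor}\label{c:smooth}
Let $M$, $X$ and $K$ be as in Theorem \ref{t:smooth}. Uniformly on $[0,X]$, as $n\to\infty$:
\begin{itemize}
\item[(i)] $M-M_n=O(n^{-1/2})$ if $\beta$ is fixed, and $M-M_n=O(n^{-1})$ if $\sqrt\beta=n/(2K)$;
\item[(ii)] $M-M[s_0,\dots,s_n]=O(n^{-1/2})$ if $M\in\mathbb M^-$ and $\inf_{j\ge1}s_js_{j+1}>0$; in particular, if $\sigma$ has no mass in some interval $(0,\lambda_0)$.
\end{itemize}
\end{cor}

Part (ii) applies to the string $M(x)=2x/(1+4x)$ of Brownian motion with drift, which is one of the numerical examples in \cite{To}.

\begin{example}
Both rates in (i) are best possible. The second is, because $M_n$ has only $n$ segments. For the first, take $M(x)=x$ and $\beta=1$, so that every $a_k$ equals $1$. For even $n$, (\ref{schur}) and a classical expansion \cite{Wa} show that the function $Z$ of $M_n$ is
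\[
\frac{1-q^n}{1+q^n}=\cfrac{n}{\zeta+\cfrac{n^2-1}{3\zeta+\cfrac{n^2-4}{5\zeta+\cdots}}}\,.
\]
This is a Stieltjes fraction, so the successive segments $h_j$ of $M_n$ satisfy
\[
h_{j-1}h_j=\frac{4j^2-1}{n^2-j^2}\ge\frac{j^2}{n^2}.
\]
Suppose that $|M-M_n|\le\varepsilon$ on $[0,1]$, with $\varepsilon$ small. Then at least $c/\varepsilon$ initial segments have length at most $2\varepsilon$. Hence $c/(\varepsilon n)\le2\varepsilon$, and $\varepsilon\ge c'n^{-1/2}$.
\end{example}

\section{Concluding remarks}\label{s:end}

The fraction (\ref{fraction}) needs no moment condition and no determinacy condition. It avoids, but does not answer, the question raised in \cite{To} of characterising the strings for which (\ref{tourigny}) converges.

Corollary \ref{c:smooth} proves the rate observed in \cite{To} on compact intervals where the string is smooth; we have not shown that it holds uniformly up to $x=L$. Tourigny also observed that averaging across the jumps seems to improve $n^{-1/2}$ to $n^{-1}$ at a fixed expansion point. That statement remains open. We reach the rate $n^{-1}$ instead by letting $\beta$ grow like $n^2$.

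Finally, our bounds assume exact data. The algorithm of \S\ref{s:algorithm} is free of cancellation, but the passage from $W$ to the coefficients is ill-conditioned. For noisy data, Theorem \ref{t:stable} guarantees only logarithmic stability.

\end{document}
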